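\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Imt}{\operatorname{Im}}

\begin{document}

\title{Nonvanishing vector fields and the strata of an orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that a closed orbifold has a smooth, nonvanishing vector field exactly when each of its strata has Euler characteristic zero. Farsi and Seaton stated that the Euler-Satake characteristics of the $\Gamma$-sectors form a complete obstruction. We show that this is false in general, by means of an oriented, effective $4$-orbifold. We deduce their statement from the criterion on strata under one additional local hypothesis, and we show that every isotropy representation violating this hypothesis gives rise to a counterexample.
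\end{abstract}

\maketitle


\section{Introduction}
\label{sec-intro}

By a theorem of Hopf, the Euler characteristic is the only obstruction to finding a nonvanishing vector field on a closed, connected manifold. On an orbifold there are more obstructions, because every vector field is tangent to the singular strata. Seaton determined them in \cite{seaton} for almost-complex orbifolds with cyclic local groups. To treat the general case, Farsi and Seaton introduced the $\Gamma$-sectors and stated the following as \cite[Theorem 1.1]{fs}.

\begin{itemize}
\item[(FS)] If the finitely generated group $\Gamma$ covers the local groups of a closed orbifold $Q$, then a smooth, nonvanishing vector field exists on $Q$ exactly when all $\Gamma$-sectors have Euler-Satake characteristic zero; for oriented $Q$, exactly when the $\Gamma$-Euler-Satake class $e_\Gamma^{ES}(Q)$ is zero.
\end{itemize}

Our aim is a simpler proof of this result. However, \emph{no proof of \textup{(FS)} in its stated generality is possible, because the condition is not always sufficient}. We therefore prove a corrected criterion, valid for every closed orbifold, and derive from it the valid parts of (FS). Below, strata are connected, and $\chi_c$ is the Euler characteristic with compact supports. For a stratum, it agrees up to sign with the usual Euler characteristic.

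\begin{theorem}
\label{thrm-strata}
A closed orbifold $Q$ admits a smooth, nonvanishing vector field if and only if $\chi_c(S) = 0$ for each stratum $S$ of $Q$.
\end{theorem}

The characteristic of a sector is a weighted sum of the numbers $\chi_c(S)$. It can happen that two strata of top dimension occur in the same sum and cancel. This requires a local configuration that we call an {\bf unreflected wall}: a fixed subspace of codimension one in another fixed subspace, whose two sides are not interchanged by the local group (Definition \ref{def-wall}).

\begin{theorem}
\label{thrm-sectors}
Let $Q$ be a closed orbifold and $\Gamma$ a finitely generated group.
\begin{enumerate}
\item[(i)] If $Q$ admits a smooth, nonvanishing vector field, then $\chi_{ES}(N) = 0$ for each $\Gamma$-sector $N$.
\item[(ii)] The converse holds if $\Gamma$ covers the local groups of $Q$ and $Q$ has no unreflected walls.
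\item[(iii)] The numbers $\chi_{ES}(N)$ all vanish if and only if $e_\Gamma^{ES}(Q) = 0$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thrm-counter}
There is a closed, oriented, effective $4$-orbifold $Q$, with singular set of codimension $2$, on which every smooth vector field has a zero, although for every finitely generated $\Gamma$ we have $e_\Gamma^{ES}(Q) = 0$ and $\chi_{ES}(N) = 0$ for each $\Gamma$-sector $N$.
\end{theorem}

There are no unreflected walls when $Q$ is almost-complex, or when each local group is nilpotent or of odd order. On the other hand, Example \ref{ex-sharp} builds a counterexample to (FS) from any representation with an unreflected wall. In this sense the hypothesis of Theorem \ref{thrm-sectors}(ii) is sharp. The step that fails in \cite{fs} is Lemma 3.3, according to which the image of a sector stays connected when the images of smaller sectors are deleted.

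Several of the ideas used here come from earlier work. Cancelling zeros one stratum at a time is the method of \cite{seaton} and \cite{fs}. L\"uck and Rosenberg outline it for proper cocompact actions of discrete groups in \cite[Remark 6.8]{lr}, under a weak gap hypothesis that excludes all walls. The closing paragraph of \cite{seaton} already warns that a sector of codimension one in another may contribute a further obstruction. Komiya \cite{komiya} gave a criterion for nonvanishing invariant vector fields under actions of compact Lie groups. The result closest to Theorem \ref{thrm-strata} is that of Simon \cite[Theorem 7.1]{simon}, who obtained the same condition $\chi_c(S) = 0$ for totally radial vector fields on stratified pseudomanifolds. Those fields must point away from the smaller strata and need not be continuous, so Theorem \ref{thrm-strata} concerns a different class of fields. Finally, computing indices by applying the Lefschetz theorem to a flow is classical, and is done equivariantly in \cite{lr}. We use none of the theorems of these papers.

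The simplification comes from applying the Lefschetz theorem directly to closed unions of strata in the underlying space of $Q$. This gives both directions of Theorem \ref{thrm-strata}. It removes the need for the partial order and intersection theory of sectors, the induced bundles and vector fields on sectors, the orbifold Poincar\'e-Hopf theorem, and the passage through continuous vector fields. The sectors enter only afterwards, through a triangular system of linear equations.

Section \ref{sec-def} fixes the definitions. Section \ref{sec-top} compares sectors with strata and is not needed for Theorem \ref{thrm-strata}. Section \ref{sec-obstruction} contains the proofs of the three theorems.

Our orbifolds need not be effective, orientable, or global quotients. In \cite{fs}, fixed sets of codimension one in a chart are excluded. Theorems \ref{thrm-strata} and \ref{thrm-sectors} do not need this convention, and the orbifold of Theorem \ref{thrm-counter} obeys it.


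\section{Definitions}
\label{sec-def}

\subsection{The Strata of an Orbifold}
\label{subsec-strata}

Throughout, $Q$ is a closed $n$-orbifold, presented by a proper \'etale Lie groupoid $\mathcal{G}$ (see \cite{alr}). Each $p \in Q$ has a {\bf linear chart} $\{V_x, G_x, \pi_x\}$. Here $V_x = \R^n$ has origin $x$, the finite isotropy group $G_x$ acts orthogonally, and $\pi_x$ identifies $V_x/G_x$ with an open neighborhood $U_x$ of $p = \pi_x(x)$. The isotropy group $G_y$ of $y \in V_x$ is its stabilizer in $G_x$, and the tangent representation at $y$ is $V_x$ restricted to $G_y$. A vector field on $Q$ is $G_x$-invariant in each chart, and is therefore tangent to each fixed subspace $V_x^H$, $H \leq G_x$.

Set $d(p) = \dim V_x^{G_x}$. The {\bf strata} of $Q$ are the connected components of the level sets of $d$. For $y \in V_x$, the subspace $V_x^{G_y}$ contains both $V_x^{G_x}$ and $y$. Hence $d(\pi_x(y)) \geq d(p)$, with equality exactly when $y \in V_x^{G_x}$, i.e.\ when $G_y = G_x$. It follows that each stratum is a smooth manifold with charts $V_x^{G_x}$, and that the strata are also the components of the sets on which the order of the isotropy group is constant.

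The underlying space of a closed orbifold has a finite triangulation such that this order is constant on each open simplex \cite{mp}. (For a noneffective orbifold, triangulate the associated effective one.) So there are finitely many strata, and each is a union of open simplices. List them as $S_1, \ldots, S_m$ in order of nondecreasing dimension, and put
\[
    A_0 = \emptyset, \qquad A_i = S_1 \cup \cdots \cup S_i.
\]
By the preceding paragraph, a linear chart at a point of $S_i$ satisfies
\begin{equation}
\label{eq-local}
    U_x \cap A_i = \pi_x\left(V_x^{G_x}\right) \subseteq S_i.
\end{equation}
Thus each $A_i$ is closed, and so is a finite subcomplex. Recall that $\chi_c$ is additive over a closed subset and its complement, and equals $(-1)^j$ on an open $j$-cell. In particular,
\begin{equation}
\label{eq-additive}
    \chi_c(S_i) = \chi(A_i) - \chi(A_{i-1}).
\end{equation}

\begin{definition}[Unreflected wall]
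\label{def-wall}
An orthogonal representation $V$ of a finite group $G$ has an {\bf unreflected wall} if there is a subgroup $H$ such that $\dim V^H = \dim V^G + 1$ and no element of $G$ interchanges the two components of $V^H \setminus V^G$. We say that $Q$ has an unreflected wall if the tangent representation of some isotropy group has one.
\end{definition}

\subsection{The $\Gamma$-Sectors and Their Invariants}
\label{subsec-sectors}

We recall the definitions from \cite{fs}. Let $\Gamma$ be a finitely generated group. It {\bf covers the local groups} of $Q$ if every subgroup of every $G_x$ is a quotient of $\Gamma$. The orbifold $\tilde{Q}_\Gamma$ is presented by the conjugation action of $\mathcal{G}$ on the pairs $(y, \phi)$, where $y$ is an object of $\mathcal{G}$ and $\phi : \Gamma \to G_y$ is a homomorphism. Forgetting $\phi$ defines $\pi : \tilde{Q}_\Gamma \to Q$. Over a linear chart, the manifold of pairs is by definition the disjoint union of the subspaces $V_x^{\Imt \phi}$ for $\phi : \Gamma \to G_x$. Dividing by $G_x$ gives
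\begin{equation}
\label{eq-sectorchart}
    \pi^{-1}(U_x) = \bigsqcup_{\phi} V_x^{\Imt \phi}/C_{G_x}(\phi),
\end{equation}
where $\phi$ runs over representatives of the finitely many conjugacy classes and $C_{G_x}(\phi)$ is the centralizer of $\Imt\phi$. So $\pi$ is proper and $\tilde{Q}_\Gamma$ is closed. Its connected components are the {\bf $\Gamma$-sectors}.

For a closed orbifold $N$, let $N_r$ be the locally closed set of points whose isotropy group has order $r$. The {\bf Euler-Satake characteristic} counts an open $j$-simplex in $N_r$ with weight $(-1)^j/r$; that is,
\begin{equation}
\label{eq-es}
    \chi_{ES}(N) = \sum_r \frac{\chi_c(N_r)}{r}.
\end{equation}
The {\bf $\Gamma$-Euler-Satake class} $e_\Gamma^{ES}(Q)$ has as its component on each sector $N$ the real cohomology class of the Euler curvature form of $N$. A sector of an oriented orbifold may be nonorientable; an example is $\R P^2$ in the quotient of $\C P^2$ by conjugation. We therefore take coefficients in the orientation system of $N$. This agrees with \cite{fs} whenever the sectors are oriented.


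\section{Topological Relations Between Sectors and Strata}
\label{sec-top}

\begin{lemma}
\label{lem-sum}
For each $\Gamma$-sector $N$, the set $\pi(N)$ is a union of strata, and there are positive rational numbers $w(N,S)$ such that
\[
    \chi_{ES}(N) = \sum_{S \subseteq \pi(N)} w(N,S)\, \chi_c(S).
\]
\end{lemma}

\begin{proof}
Take a linear chart at a point of a stratum $S$. In each term of Equation \ref{eq-sectorchart}, the part lying over $S$ is one copy of $V_x^{G_x}$. This copy is connected, has constant isotropy group $C_{G_x}(\phi)$, and maps homeomorphically onto $U_x \cap S$. Hence $N_r \cap \pi^{-1}(S) \to S$ is a finite covering, of some degree $c_r(S) \geq 0$. Lifting the open simplices of $Q$ gives $\chi_c(N_r) = \sum_S c_r(S) \chi_c(S)$. Now put $w(N,S) = \sum_r c_r(S)/r$ and use Equation \ref{eq-es}.
\end{proof}

\begin{lemma}
\label{lem-top}
Let $N$ be a $\Gamma$-sector of dimension $k$. Every stratum in $\pi(N)$ has dimension at most $k$. If $Q$ has no unreflected walls, then exactly one of them has dimension $k$.
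\end{lemma}

\begin{proof}
Let $L = V_x^{\Imt\phi}$ be a chart for $N$. If $y \in L$, then $\Imt\phi \leq G_y$, so $V_x^{G_y} \subseteq L$. This proves the first assertion. Call $y$ \emph{generic} if $V_x^{G_y} = L$, i.e.\ if $y$ lies over a stratum of dimension $k$. The other points of $L$ form the union of the finitely many proper subspaces of $L$ of the form $V_x^K$.

Join two generic points by a path in $L$ that avoids those subspaces of codimension at least two, and crosses those of codimension one transversally, finitely many times. Between crossings, the path lies over a single stratum. At a crossing point $y$, the hyperplane being crossed is $V_x^{G_y}$. By hypothesis, an element of $G_y$ interchanges its two sides in $L$. The two halves of a small ball about $y$ in $L$ then have the same image in $Q$, so the stratum is the same before and after the crossing.

Thus the generic points of each chart lie over a single stratum. They are dense, so overlapping charts determine the same stratum. As $N$ is connected, the lemma follows.
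\end{proof}

The next lemma is only used to recognize when the hypothesis holds.

\begin{lemma}
\label{lem-classes}
A representation $V$ of $G$ has no unreflected wall if $G$ is nilpotent, has odd order, or preserves a complex structure on $V$.
\end{lemma}

\begin{proof}
In the last two cases, all fixed subspaces have even codimension. Suppose $G$ is nilpotent and $\dim V^H = \dim V^G + 1$. Enlarge $H$ to the pointwise stabilizer of $V^H$. This is a proper subgroup, so it is normalized by some $g \notin H$. Then $g$ restricts to a nontrivial isometry of $V^H$ fixing the hyperplane $V^G$, which must be the reflection.
\end{proof}


\section{The Euler Characteristics of the Strata as a Complete Obstruction}
\label{sec-obstruction}

We rely on two classical theorems. Let $B \subset \R^k$ be a closed ball, $k \geq 1$. For a map $f : B \to \R^k$ with no zero on $\partial B$, write $\deg(f,B)$ for its Brouwer degree over $0$.

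\smallskip
\noindent
{\bf Lefschetz-Hopf Theorem} \cite[Sections VII.5--6]{dold}. Let $A$ be a finite polyhedron and let $F : A \to A$ be homotopic to the identity. If $F$ has no fixed point, then $\chi(A) = 0$. If all fixed points are interior to a ball $B$ in an open subset $U \cong \R^k$ of $A$, and $F(B) \subseteq U$, then $\chi(A) = \deg(\mathrm{id} - F, B)$.

\smallskip
\noindent
{\bf Hopf Extension Theorem} \cite[Section 3.6]{gp}. If $f$ is smooth and $\deg(f,B) = 0$, then $f$ agrees near $\partial B$ with a smooth map $B \to \R^k \setminus \{0\}$. (For $k = 1$, the hypothesis says that $f$ has the same sign at both endpoints.)

\smallskip
The following two lemmas let us apply them to an orbifold.

\begin{lemma}
\label{lem-extend}
A smooth, compactly supported vector field $Z$ on $S_i$ extends to a smooth vector field on $Q$ that is zero on $A_{i-1}$.
\end{lemma}

\begin{proof}
In a linear chart at a point of $S_i$, compose $Z$ with the orthogonal projection $V_x \to V_x^{G_x}$. The result is a $G_x$-invariant extension of $Z$ to $V_x$. Cover the support of $Z$ by finitely many such sets $U_x$. Multiply the local extensions by smooth functions, compactly supported in these sets, whose sum is $1$ on the support of $Z$, and add. By Equation \ref{eq-local}, none of these sets meets $A_{i-1}$.
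\end{proof}

Let $X$ be a smooth vector field on $Q$. Its local flows in charts are equivariant and compatible. As $Q$ is compact, they define a continuous flow $F_t$, $t \in \R$, on the underlying space. Since $X$ is tangent to each $V_x^{G_x}$, this flow preserves each stratum, and hence each $A_i$.

\begin{lemma}
\label{lem-flow}
If $X$ has no zero on a compact set $C \subseteq Q$, then $F_t$ has no fixed point in $C$ for all sufficiently small $t > 0$.
\end{lemma}

\begin{proof}
In a linear chart at $p \in C$, the vector $v = X(x)$ is nonzero and fixed by $G_x$. So $y \mapsto \langle v, y \rangle$ descends to a function on $U_x$, and its derivative along $X$ is positive near $p$. Hence there are a neighborhood of $p$ and an $\epsilon > 0$ such that $F_t$ moves every point of that neighborhood for $0 < t < \epsilon$. Finitely many such neighborhoods cover $C$.
\end{proof}

\subsection{Closed Orbifolds}
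\label{subsec-closed}

\begin{claim}[Induction Step]
\label{clm-step}
Suppose $k = \dim S_i \geq 1$ and $\chi(A_i) = 0$. If $Q$ has a smooth vector field $X$ with no zero on $A_{i-1}$, then it has one with no zero on $A_i$.
\end{claim}

\begin{proof}
By Lemma \ref{lem-extend}, we are free to change $X|_{S_i}$ on a compact subset of $S_i$. The zeros of $X$ in $A_i$ form a compact subset of $S_i$, so by transversality we may assume that there are finitely many. A finite subset of a connected $k$-manifold lies in an open set $U$ diffeomorphic to $\R^k$. Indeed, this is clear for a line or a circle, and for $k \geq 2$ the points can be moved into one chart by a diffeomorphism. Choose such a $U \subseteq S_i$, which is open in $A_i$, and a closed ball $B \subset U$ whose interior contains these zeros.

For small $t > 0$ we have $F_t(B) \subseteq U$, and by Lemma \ref{lem-flow} all fixed points of $F_t|_{A_i}$ are interior to $B$. Moreover, $(\mathrm{id} - F_t)/t \to -X$ uniformly on $B$ as $t \to 0$. For small $t$, the Lefschetz-Hopf Theorem therefore gives
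\[
    0 = \chi(A_i) = \deg(\mathrm{id} - F_t, B) = \deg(-X, B) = (-1)^k \deg(X,B).
\]
By the Hopf Extension Theorem, a change of $X|_{S_i}$ supported in the interior of $B$ removes all of its zeros.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm-strata}]
Suppose $X$ is nonvanishing. By Lemma \ref{lem-flow}, $F_t|_{A_i}$ has no fixed point for small $t > 0$, so $\chi(A_i) = 0$ for each $i$. Then $\chi_c(S_i) = 0$ by Equation \ref{eq-additive}.

Conversely, suppose each $\chi_c(S_i)$ is zero. Then no stratum is a point, and each $\chi(A_i)$ is zero. Start with any smooth vector field and apply Claim \ref{clm-step} for $i = 1, \ldots, m$. The result has no zero on $A_m = Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm-sectors}]
Part (i) follows from Theorem \ref{thrm-strata} and Lemma \ref{lem-sum}.

For (ii), we show that $\chi_c(S) = 0$ by induction on $\dim S$. Take a linear chart at a point of $S$ and a surjection $\phi : \Gamma \to G_x$. The sector $N$ containing $(x,\phi)$ has dimension $\dim V_x^{G_x} = \dim S$, and $S \subseteq \pi(N)$. By Lemma \ref{lem-top}, all other strata in $\pi(N)$ have smaller dimension. Lemma \ref{lem-sum} and the induction hypothesis give
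\[
    0 = \chi_{ES}(N) = w(N,S)\,\chi_c(S).
\]
So $\chi_c(S) = 0$, and Theorem \ref{thrm-strata} applies.

Part (iii) follows, as in \cite{fs}, from two theorems of Satake \cite{satake1, satake2}. On a closed, connected, oriented orbifold $N$, integration is an isomorphism from the top cohomology group to $\R$, and the Euler curvature form has integral $\chi_{ES}(N)$. Satake treats effective orbifolds; in general, both numbers are divided by the order of the generic isotropy group. If $N$ is nonorientable, apply this to its orientation double cover, which doubles $\chi_{ES}$ and induces an injection on twisted real cohomology.
\end{proof}

\subsection{Orbifolds With Unreflected Walls}
\label{subsec-counter}

Both counterexamples are global quotients, and both are verified by means of the following lemma.

\begin{lemma}
\label{lem-test}
Let a finite group $G$ act smoothly on a closed manifold $M$.
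\begin{enumerate}
\item[(i)] If every component of $M^K$ has Euler characteristic zero for every $K \leq G$, then $\chi_{ES}(N) = 0$ for every $\Gamma$ and every $\Gamma$-sector $N$ of $M/G$.
\item[(ii)] Let $H \leq G$, and let $E$ be a compact submanifold of codimension zero in $M^H$ whose boundary is a union of components of $M^G$. If $\chi(E) \neq 0$, then every smooth vector field on $M/G$ has a zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The space of $\Gamma$-sectors is the quotient by $G$ of the disjoint union of the $M^{\Imt\phi}$ over all $\phi : \Gamma \to G$. So each sector is the quotient of a component $M'$ of some $M^{\Imt\phi}$ by its stabilizer $G'$ in $C_G(\phi)$. Its Euler-Satake characteristic is $\chi(M')/|G'|$, which proves (i).

A $G$-invariant vector field is tangent to $M^H$ and to $M^G$. Its flow on $M^H$ thus preserves $\partial E$, and hence $E$. If it had no zero on $E$, then Lemma \ref{lem-flow} and the Lefschetz-Hopf Theorem would give $\chi(E) = 0$.
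\end{proof}

To prove Theorem \ref{thrm-counter}, we arrange that $M^H$ consists of tori and that $M^G$ consists of circles bounding disks in them.

\begin{proof}[Proof of Theorem \ref{thrm-counter}]
Let $\omega = e^{2\pi i/3}$, and define on $\C \times \R$ the function
\[
    f(z,u) = \left(4 - |z|^2 - u^2\right)
    \prod_{j=0}^{2} \left( |z - \omega^j|^2 + u^2 - \tfrac{1}{4} \right).
\]
The factors vanish simply on four disjoint spheres, so $0$ is a regular value of $f$. The set $\{f \geq 0\}$ is the closed ball of radius $2$ with three small open balls removed. Its double
\[
    Y = \left\{ (z,u,v) \in \C \times \R \times \R : v^2 = f(z,u) \right\}
\]
is a closed, oriented $3$-manifold. Let $S^1 \subset \C$ be the unit circle, and let the dihedral group $G = \langle a, b \rangle$ of order $6$ act on $M = Y \times S^1$ by
\[
    a(z,u,v,\zeta) = (\omega z, u, v, \zeta), \qquad
    b(z,u,v,\zeta) = (\bar{z}, u, v, \bar{\zeta}).
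\]
The action is effective. It preserves orientation, because $a$ has order $3$ and $b$ reverses the orientation of both factors. Set $Q = M/G$.

Up to conjugacy, the subgroups of $G$ are $1$, $\langle a \rangle$, $\langle b \rangle$, and $G$. The subset of $Y$ where $z = 0$ is the circle
\[
    C = \left\{ v^2 = (4 - u^2)\left(u^2 + \tfrac34\right)^3 \right\}.
\]
Let $T$ be the subset of $Y$ where $z$ is real. The plane $\R \times \R$ misses the small balls centered at $(\omega^{\pm 1}, 0)$, since $\sqrt{3}/2 > 1/2$. It therefore meets $\{f \geq 0\}$ in an annulus, and the double $T$ of this annulus is a torus. The fixed sets are
\[
    M = Y \times S^1, \quad
    M^{\langle a \rangle} = C \times S^1, \quad
    M^{\langle b \rangle} = T \times \{\pm 1\}, \quad
    M^G = C \times \{\pm 1\}.
\]
So the singular set has codimension $2$, and every component of every fixed set has Euler characteristic zero. By Lemma \ref{lem-test}(i), $\chi_{ES}(N) = 0$ for every sector $N$. Each sector is either $Q$ or a torus or circle with a trivial group action. In particular each is orientable, and $e_\Gamma^{ES}(Q) = 0$ by Theorem \ref{thrm-sectors}(iii).

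Now let $D$ be the part of $T$ where $z \leq 0$. For real $z \leq 0$ we have $f = (4 - z^2 - u^2)h$ with $h > 0$. Hence $(z,u,v) \mapsto (z,u,v/\sqrt{h})$ identifies $D$ with a closed hemisphere, and $\partial D = C$. As $\chi(D) = 1$, Lemma \ref{lem-test}(ii) applies with $H = \langle b \rangle$ and $E = D \times \{1\}$.
\end{proof}

The free group $\F_2$ covers the local groups of this orbifold, so (FS) fails for it. The sector $T \times \{1\}$ maps injectively to $Q$, and deleting the circle $C$ from it leaves two strata, contrary to \cite[Lemma 3.3]{fs}. They are an open disk and a punctured torus, with $\chi_c = 1$ and $\chi_c = -1$, and the sector records only their sum. Removing a small ball of nonsingular points from $Q$ affects neither $M^{\langle b \rangle}$ nor the sectors of dimension less than $4$. So the analogues of (FS) for orbifolds with boundary and for open suborbifolds, \cite[Theorems 4.7 and 4.11]{fs}, fail as well.

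Under the codimension convention of \cite{fs}, there is no counterexample of dimension $n \leq 3$. Indeed, if $\Gamma$ covers the local groups, a stratum of dimension zero gives a one-point sector, which has $\chi_{ES} \neq 0$. If there is no such stratum, each $V_x^{G_x}$ has codimension at most $2$, and a wall would force $V_x^{G_x}$ or $V_x^H$ to have codimension one.

We finish by showing that every unreflected wall leads to a counterexample.

\begin{example}
\label{ex-sharp}
Let $V$, $G$, and $H$ be as in Definition \ref{def-wall}, and let $W$ be the orthogonal complement of $V^G$. We construct a counterexample to (FS) all of whose local models occur in $(W \oplus \R^3)/G$, where $G$ acts trivially on $\R^3$.

The line $W^H$ is spanned by a unit vector $e$, and the orbits $Ge$ and $-Ge$ are disjoint. Let $B_W$ be the closed ball of radius $2$ in $W$. In $S^3$, with the trivial action, choose an embedded $2$-sphere $\Sigma_+$ and an embedded surface $\Sigma_-$ of genus two. Let $P$ be the complement in $B_W \times S^3$ of a thin, invariant, open tubular neighborhood of
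\[
    \Sigma = (Ge \times \Sigma_+) \cup (-Ge \times \Sigma_-),
\]
and let $M$ be the double of $P$, formed with an invariant collar. Then $M/G$ has the stated local models.

For $K \leq G$, the manifold $M^K$ is the double of $P^K$. If $W^K = 0$, it consists of two copies of $S^3$. Otherwise, $P^K$ is the complement in $B_W^K \times S^3$ of a tubular neighborhood of $\Sigma^K$, which has codimension at least two. So $M^K$ is connected. Negation matches the $K$-fixed points of $Ge$ with those of $-Ge$, and $\chi(\Sigma_+) + \chi(\Sigma_-) = 0$, so $\chi(\Sigma^K) = 0$. As $\chi(S^3) = 0$ too, and $\partial P^K$ consists of sphere bundles over $S^3$ and $\Sigma^K$, additivity gives $\chi(\partial P^K) = \chi(P^K) = \chi(M^K) = 0$. By Lemma \ref{lem-test}(i), all sectors have Euler-Satake characteristic zero.

Let $E$ be the part of $M^H$ lying over the segment $[0,2]e$, so that $\partial E = M^G$. It consists of two copies of $[0,2] \times S^3$, each with the interior of an $S^2 \times D^2$ removed, glued along $S^3 \sqcup (S^2 \times S^1)$. Thus $\chi(E) = -4$, and by Lemma \ref{lem-test}(ii) every smooth vector field on $M/G$ has a zero.
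\end{example}


\end{document}
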